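\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\Access}{\mathsf{Access}}
\newcommand{\Neighbor}{\mathsf{Neighbor}}

\begin{document}
\title{Approximating the Smallest Graph Grammar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest grammar of a string or an ordered tree can be approximated within a logarithmic factor, while grammar compression of graphs has relied on heuristics. We give the first polylogarithmic approximation for graphs. For every connected labeled graph of size $n$ with ordered adjacency lists, we construct in randomized polynomial time a grammar whose size is within a factor $O(\log^6 n)$ of the smallest one. There is no restriction on the treewidth of the graph or on the rank of the grammar. We show that the order is necessary: without it, approximation within a factor $n^{\varepsilon}$ is NP-hard for some $\varepsilon>0$, even for bounded degree. We also show how to navigate any such grammar in linear space, with constant time per step if the degree is bounded.
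\end{abstract}

\section{Introduction}
An \emph{ordered graph} is a graph in which every vertex has a label and numbers its incident edges $1,2,\ldots$. These numbers are the \emph{ports} of the vertex. Strings and ordered trees are ordered graphs, and so are images, meshes, and any graph stored as adjacency lists. A \emph{graph grammar} compresses an ordered graph by giving a name to a repeated subgraph, describing that subgraph once, and referring to it by name wherever it occurs. A reference costs as much as the number of edges by which the subgraph is attached to its surroundings. This number is the \emph{rank} of the subgraph.

For trees this kind of compression is well understood. Top tree compression, due to Bille, G{\o}rtz, Landau, and Weimann~\cite{BGLW}, shares repeated connected subgraphs of a tree and supports navigation on the result, and later work comes within a logarithmic factor of the smallest tree grammar~\cite{JL}. These methods use two properties of trees that fail for graphs.

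\begin{description}
\item[Small boundaries.] A tree decomposes into pieces of any desired size that have a constant number of boundary nodes. Graphs need pieces of large rank. For example, a uniformly labeled $\sqrt n\times\sqrt n$ grid has a grammar of size $O(\sqrt n)$, but every grammar of constant rank for it has size $\Omega(n)$. A compressor must therefore choose among exponentially many shapes.
\item[No cycles.] Whether a piece of a tree can be copied to another position can be checked one edge at a time. Two regions of a graph may agree along every walk and still close their cycles differently.
\end{description}

In this paper we overcome both obstacles at a polylogarithmic loss, for all connected ordered graphs.

\subsection{Previous Work}

\paragraph{Strings.} Finding a smallest grammar for a string of length $n$ is APX-hard~\cite{CLL}. Charikar et al.~\cite{CLL} and Rytter~\cite{Rytter} gave $O(\log n)$-approximations. Both convert the Lempel--Ziv parse, which is a lower bound on the grammar size, into a balanced grammar. Substring complexity~\cite{KNP} is another lower bound that is tight up to a logarithmic factor.

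\paragraph{Trees.} The top DAG of~\cite{BGLW} is at most a logarithmic factor larger than the minimal DAG, and it supports navigation in logarithmic time. Top DAGs are closely related to tree grammars~\cite{GLMRS}. Je\.z and Lohrey~\cite{JL} approximate the smallest tree grammar of an ordered tree of bounded degree within $O(\log n)$. String and tree grammars can be balanced to logarithmic height with a constant-factor increase in size~\cite{GJL}.

\paragraph{Graphs.} Grammars that generate a single graph have been studied since the 1980s as \emph{hierarchical graph definitions}~\cite{LW}, and later as straight-line \emph{hyperedge replacement grammars}~\cite{MP}. Connectivity and reachability can be decided in time linear in the grammar~\cite{LW,MP}, and grammars of bounded rank can be traversed with constant delay~\cite{MP2}. The known compressors, such as those of Cook and Holder~\cite{CH}, Peshkin~\cite{Peshkin}, and Maneth and Peternek~\cite{MP}, greedily contract frequent subgraphs and are evaluated experimentally. We know of no earlier nontrivial approximation guarantee for general ordered graphs.

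\subsection{Our Results}
Throughout, $G=(V,E)$ is a connected simple graph with at least two vertices, $n=|V|+|E|$, and $g(G)$ is the size of a smallest grammar for $G$. Grammars are defined in Section~\ref{sec:grammars}. For bounded degree, $g(G)$ agrees up to a constant factor with the size of a smallest hyperedge replacement grammar. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given an ordered graph $G$, outputs a grammar for $G$ of height $O(\log^2 n)$. With high probability the grammar has size $O(g(G)\log^6 n)$.
\end{theorem}

The hidden constants are absolute. They do not depend on the alphabet, the degree, the treewidth, or the rank of the optimal grammar. The proof also characterizes $g(G)$, up to the same factor, by a measure that involves no hierarchy (Corollary~\ref{cor:delta}).

For a labeled graph $G$ without ports, let $g(G)$ be the minimum over all ways of numbering the ports. This freedom makes the problem much harder.

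\begin{theorem}\label{thm:hard}
There are constants $\varepsilon>0$ and $\Delta$ such that it is NP-hard to approximate $g(G)$ within a factor $n^\varepsilon$ for unordered labeled graphs of maximum degree at most $\Delta$.
\end{theorem}

Finally, the compressed graph can be navigated however large the ranks are. The query $\Access(v)$ returns the label of $v$, and $\Neighbor(v,i)$ returns the vertex and port at the other end of the edge at port $i$ of $v$. We use a word RAM with $\Theta(\log n)$-bit words. Vertices are referred to by identifiers of $O(1)$ words that the data structure assigns.

\begin{theorem}\label{thm:nav}
A grammar $\GG$ for an ordered graph $G$ can be stored in $O(|\GG|)$ words such that $\Access$ takes constant time and $\Neighbor$ takes $O(\log\log n)$ time. If $G$ has bounded degree, $\Neighbor$ takes constant time.
\end{theorem}

\paragraph{Techniques.} The algorithm draws a sequence of sparser and sparser random regions of $G$. It then describes each region by copying pieces from the next one, much as in a block tree for a string~\cite{BlockTrees}. The main point is that these regions can be drawn \emph{without knowing what the repeats are}. We embed $G$ into a tree using R\"acke's theorem~\cite{Racke} and sample clusters from a balanced decomposition of that tree. After a few extra cuts, every occurrence of a repeated piece falls into clusters of its own. A piece with many occurrences is therefore likely to be covered by the sample. Choosing what to copy is then a labeling problem that can be approximated, and the resulting copies can be turned into a grammar while the number of cut edges grows only additively.

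\section{Graph Grammars and Folds}

\subsection{Graph Grammars}\label{sec:grammars}
Every label has a \emph{rank}, and a vertex whose label has rank $r$ has ports $1,\ldots,r$. An edge joins two ports. Each port belongs to at most one edge, and a port that belongs to none is \emph{dangling}. The input graph has no dangling ports, so we regard the degree of a vertex as part of its label. Isomorphisms must preserve labels, edges, and port numbers.

A \emph{grammar} $\GG$ is a sequence of ranked nonterminals, each with one \emph{rule}. The rule of a nonterminal $A$ of rank $r$ is a nonempty ordered graph with exactly $r$ dangling ports, numbered $1,\ldots,r$. It may have loops and parallel edges. Its vertices, which we call \emph{nodes}, carry labels of $G$ or earlier nonterminals. To \emph{expand} a node labeled $A$, we replace it by a copy of the rule of $A$, in which the $i$th dangling port takes the place of port $i$ of the node. Expanding until no nonterminal is left gives the graph $\val(A)$. The grammar generates the value of its last nonterminal, which has rank $0$. The \emph{size} $|\GG|$ is the total number of nodes and ports in all rules. The \emph{height} is the nesting depth of the nonterminals.

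These grammars glue pieces along edges, whereas hyperedge replacement grammars glue them at shared \emph{external} vertices. The size of a hyperedge replacement grammar is the number of vertices plus the total rank of the hyperedges in its rules.

\begin{lemma}\label{lem:hr}
For graphs of bounded degree, each kind of grammar can be converted into the other with a constant-factor increase in size.
\end{lemma}
\begin{proof}
Given one of our grammars, let the external vertices of $A$ be the vertices of $\val(A)$ that have a dangling port. Their number is at most the rank of $A$. In each rule, replace every nonterminal node by its external vertices and one hyperedge on them.

Conversely, let $A$ be a hyperedge replacement nonterminal of rank $r$, and let $G_A$ be the subgraph induced by the non-external vertices that $A$ derives. All edges at these vertices are derived from $A$, so $G_A$ is the same at every occurrence of $A$. It has at most $\Delta r$ dangling ports, where $\Delta$ is the maximum degree. We obtain $G_A$ by joining dangling ports of the non-external vertices in the rule of $A$ and of the graphs $G_B$ for the nonterminal hyperedges $B$ in that rule. If $G$ is unordered, we number the ports of each vertex in the rule that creates it.
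\end{proof}

For $F\subseteq E$, let $G-F$ be the graph obtained by deleting the edges in $F$ and leaving their ports dangling. Its connected components are called \emph{tiles}. There are at most $|F|+1$ tiles, and together they have $2|F|$ dangling ports. If $C\subseteq F$, every tile of $G-C$ is obtained from the tiles of $G-F$ inside it by joining dangling ports. This gives the following lemma.

\begin{lemma}\label{lem:glue}
Let $C\subseteq F\subseteq E$. Rules of total size $O(|F|+1)$ suffice to express every tile of $G-C$ in terms of the tiles of $G-F$ that it contains.
\end{lemma}

We fix a set $Z$ containing one vertex for each label that occurs in $G$. Let $\sigma$ be the number of vertices in $Z$ plus the number of their ports.

\subsection{Tree Embeddings and Clusters}
A \emph{tree embedding} of a connected graph $H$ consists of a tree on the vertex set of $H$, whose edges we call \emph{links}, and, for each link, a path in $H$ between its endpoints. An edge $uv$ of $H$ \emph{uses} the links on the tree path from $u$ to $v$. The \emph{route} of $uv$ is the walk from $u$ to $v$ formed by the paths of these links. The \emph{capacity} of a link is the number of edges that use it. The \emph{load} of an edge $e$ is the total capacity of the links whose paths contain $e$. We use R\"acke's theorem in the form given by Andersen and Feige.

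\begin{lemma}[\cite{Racke,AF}]\label{lem:racke}
There is an $\alpha=O(\log n)$ with the following property. For every connected graph with at most $n$ vertices, one can compute in polynomial time a distribution over polynomially many tree embeddings under which every edge has expected load at most $\alpha$.
\end{lemma}

Let $F$ be a set of edges. A link is \emph{hit} by $F$ if its path contains an edge of $F$. An edge is \emph{split} by $F$ if it belongs to $F$ or uses a hit link. The total capacity of the hit links is at most the total load of $F$, so we obtain the following.

\begin{corollary}\label{cor:split}
For every fixed edge set $F$, the expected total capacity of the links hit by $F$ is at most $\alpha|F|$, and the expected number of edges split by $F$ is at most $(\alpha+1)|F|$.
\end{corollary}

Let $\TT$ be a tree embedding of $G$. We decompose its tree by removing a centroid and recursing on the remaining subtrees. The \emph{cluster} of a vertex $c$ is the vertex set of the subtree in which $c$ was chosen as centroid. Clusters have two properties.
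\begin{itemize}
\item Every vertex lies in at most $L=\lfloor\log_2 n\rfloor+1$ clusters.
\item Every connected subtree $R$ is contained in the cluster of one of its own vertices, namely the first vertex of $R$ to be removed. We call this vertex the \emph{anchor} of $R$.
\end{itemize}
To draw a \emph{$p$-sample}, we choose each vertex independently with probability $p$ and take the union of $Z$ and the clusters of the chosen vertices. A vertex outside $Z$ lies in a $p$-sample with probability at most $pL$.

\subsection{Folds}
Each step of a walk leaves a vertex by some port $i$ and enters the next vertex by some port $j$. To \emph{follow} the walk from another vertex $u$ means to take steps with the same pairs $(i,j)$, starting at $u$. This can be done in at most one way.

Fix a tree embedding $\TT$ of $G$, and let $S,S'\subseteq V$. A \emph{fold} from $S$ to $S'$ is a map $f\colon S\to S'$ that preserves labels. Consider an edge of the induced subgraph $G[S]$ that joins port $i$ of $u$ and port $j$ of $u'$. This edge is \emph{kept} by $f$ if
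\begin{enumerate}
\item $G$ has an edge that joins port $i$ of $f(u)$ and port $j$ of $f(u')$, and
\item the route of that edge, from $f(u)$ to $f(u')$, can be followed from $u$ and then ends at $u'$.
\end{enumerate}
The definition is symmetric in $u$ and $u'$. The other edges of $G[S]$ are \emph{broken}, and their number is the \emph{cost} of $f$. The connected components that the kept edges form on $S$ are the \emph{blocks} of $f$.

The first condition alone would allow a long path to be wrapped around a short cycle. The second condition prevents this, although it involves only the two values $f(u)$ and $f(u')$.

\begin{lemma}\label{lem:inj}
A fold is injective on each of its blocks.
\end{lemma}
\begin{proof}
Let $u_0,\ldots,u_k$ be a path of kept edges with $f(u_0)=f(u_k)$. Let $W$ be the concatenation of the routes of the edges $f(u_0)f(u_1),\ldots,f(u_{k-1})f(u_k)$. Following $W$ from $u_0$ ends at $u_k$. The walk $W$ comes from a closed walk in the tree. A nonempty closed walk in a tree at some point traverses a link and immediately returns along it. Following a path and then its reverse leads back to the starting point, so these two traversals can be deleted without changing where we end. Repeating this reduces $W$ to the empty walk. Hence $u_k=u_0$.
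\end{proof}

Finding a cheapest fold is a unique game with lists of allowed values, in which we minimize the number of violated constraints. Gupta and Talwar~\cite{GT} gave a logarithmic approximation for minimizing violations in unique games. Here is a direct argument for the version we need.

\begin{lemma}\label{lem:find}
Given $\TT$, $S$, and $S'\supseteq Z$, we can find in polynomial time a fold from $S$ to $S'$ whose cost is at most $2\alpha+1$ times the minimum.
\end{lemma}
\begin{proof}
We treat each connected component $H$ of $G[S]$ separately. For an edge $e$ from $u$ to $u'$ and a value $v$ of $f(u)$, at most one value of $f(u')$ satisfies the two conditions for keeping $e$. Call it $e(v)$. The map $v\mapsto e(v)$ is a partial bijection of $V$, and reversing $e$ gives its inverse. For a walk $W$ in $H$, let $W(v)$ be the result of applying these maps along $W$. Below, an equation is false if either side is undefined.

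Let $\UU$ be a tree embedding of $H$. It is auxiliary, and the meaning of ``kept'' still refers to $\TT$. Give each edge of $H$ an arbitrary direction, and let $f$ be a fold.
\begin{itemize}
\item A link of $\UU$ with path $P$ from $u$ to $u'$ is \emph{violated} unless $P(f(u))=f(u')$. This does not depend on the direction of $P$.
\item An edge $e$ from $u$ to $u'$ with route $W$ in $\UU$ is \emph{twisted} unless $W(f(u))=e(f(u))$. This depends only on $f(u)$.
\end{itemize}
Let $c_\UU(f)$ be the total capacity of the violated links plus the number of twisted edges. It is a sum of terms that each depend on one vertex or on the two ends of a link. Hence we can minimize it over all folds by dynamic programming on the tree.

If $e$ is not twisted and uses no violated link, then $e(f(u))=W(f(u))=f(u')$, so $e$ is kept. Thus the cost of $f$ on $H$ is at most $c_\UU(f)$. Now let $f^*$ be a cheapest fold, and let $F$ be the set of edges of $H$ that it breaks. Every link violated by $f^*$ is hit by $F$, and every edge twisted by $f^*$ is split by $F$. By Corollary~\ref{cor:split}, some embedding $\UU$ in the distribution for $H$ has $c_\UU(f^*)\le(2\alpha+1)|F|$. We try all embeddings in the distribution and keep the cheapest fold found.
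\end{proof}

\subsection{Constructing the Grammar}\label{sec:construct}
Let $h=\lceil\log_2 n\rceil+1$. The algorithm has three steps.

\paragraph{Step 1: Sampling.} Draw a tree embedding $\TT$ of $G$ from the distribution of Lemma~\ref{lem:racke}. For $0\le j<h$, independently draw a $2^{-j}$-sample $S_j$. Note that $S_0=V$. Set $S_h=Z$.

\paragraph{Step 2: Folding.} For $0\le j<h$, use Lemma~\ref{lem:find} to compute a fold $f_j$ from $S_j$ to $S_{j+1}$. Let $B_j$ be the set of edges that it breaks, and let $z=\sum_j|B_j|$.

\paragraph{Step 3: Assembling.} Convert the folds into a grammar using Lemma~\ref{lem:assemble} below.

\medskip
The difficulty in Step 3 is that the images of different blocks overlap, and each image has to be cut in its own way. We handle this by divide and conquer, in the manner of offline dynamic graph algorithms~\cite{Eppstein}.

\begin{lemma}\label{lem:merge}
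Let $C^1,\ldots,C^m\subseteq E$ have union $C$, where $m\le n$. Rules of total size $O((m+\sum_i|C^i|)\log n)$ and height $O(\log n)$ suffice to express every tile of every $G-C^i$ in terms of the tiles of $G-C$ that it contains.
\end{lemma}
\begin{proof}
Place the sets at the leaves of a balanced binary tree. For a node $x$ of this tree, let $C^x$ be the union of the sets below $x$. For each child $y$ of $x$, express the tiles of $G-C^y$ in terms of those of $G-C^x$. By Lemma~\ref{lem:glue} this costs $O(|C^x|+1)$. Each level of the binary tree therefore costs $O(m+\sum_i|C^i|)$.
\end{proof}

\begin{lemma}\label{lem:assemble}
From $f_0,\ldots,f_{h-1}$ we can construct in polynomial time a grammar for $G$ of size $O(\sigma+(z+1)\log^2 n)$ and height $O(\log^2 n)$.
\end{lemma}
\begin{proof}
We define edge sets $C_0=\emptyset,C_1,\ldots,C_h$. Let $\PP_j$ be the set of tiles of $G-C_j$ whose vertices all lie in $S_j$. Thus $\PP_0=\{G\}$. Given $C_j$, we show how to choose $C_{j+1}$ and how to express the tiles in $\PP_j$ in terms of those in $\PP_{j+1}$.

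Let $\QQ$ be the set of tiles of $G-(C_j\cup B_j)$ whose vertices all lie in $S_j$. Lemma~\ref{lem:glue} expresses the tiles in $\PP_j$ in terms of those in $\QQ$. All edges of a tile $Q\in\QQ$ are kept by $f_j$, so $Q$ lies in one block. By Lemma~\ref{lem:inj}, the images of the vertices and edges of $Q$ form a subgraph $f_j(Q)$ that is isomorphic to $Q$.

For each block $K$ that contains a tile of $\QQ$, let $C^K$ be the set of edges of $G$ that contain the image of a dangling port of such a tile. Here the image of port $i$ of $u$ is port $i$ of $f_j(u)$. We claim that $f_j(Q)$ is a tile of $G-C^K$ whenever $Q\in\QQ$ lies in $K$. It is connected, and each of its dangling ports belongs to an edge of $C^K$. Both ports of an edge of $f_j(Q)$ are images of non-dangling ports of $Q$. Since $f_j$ is injective on $K$, they are not images of any other ports in $K$. Hence the edge is not in $C^K$, and the claim follows.

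Next we count. Every dangling port of a tile in $\QQ$ belongs to an edge of $C_j\cup B_j$. An edge of $B_j$ contributes at most two to $\sum_K|C^K|$. An edge of $C_j\setminus B_j$ contributes at most one. Indeed, if both of its ends lie in $S_j$ then it is kept, so its two ports lie in the same block and their images belong to the same edge. Setting $C_{j+1}=\bigcup_K C^K$, we get
\[
|C_{j+1}|\;\le\;\sum_K|C^K|\;\le\;|C_j|+2|B_j|.
\]

The number of sets $C^K$ is at most $|\QQ|\le|C_j|+|B_j|+1$. Lemma~\ref{lem:merge} expresses each $f_j(Q)$, and hence each $Q$, in terms of the tiles of $G-C_{j+1}$ contained in $f_j(Q)$. These tiles lie in $S_{j+1}$, so they belong to $\PP_{j+1}$. We discard the rules that are not needed. The rules for level $j$ have size $O((|C_j|+|B_j|+1)\log n)$ and height $O(\log n)$.

Since $|C_j|\le 2z$ for all $j$, the $h$ levels together have size $O((z+1)\log^2 n)$. Finally, the tiles in $\PP_h$ are disjoint and lie in $Z$. We write them out explicitly in total size at most $\sigma$.
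\end{proof}

\section{Compression Analysis}

\subsection{Tilings}
We first extract from a grammar the one property that the analysis needs. For an integer $T\ge1$, a \emph{$T$-tiling} of $G$ is a set $F\subseteq E$ such that the tiles of $G-F$ with more than one vertex can be partitioned into \emph{batches} of exactly $T$ isomorphic tiles. We fix such a partition, and in each batch we fix isomorphisms from one tile to the others. Every vertex and edge of a batched tile then has $T$ \emph{copies}, one in each tile of the batch, counting itself.

Let $\delta(G)$ be the least number $\delta\ge\sigma$ such that, for every $T$, the graph $G$ has a $T$-tiling with at most $T\delta$ edges.

\begin{lemma}\label{lem:tiling}
For every ordered graph $G$ we have $\delta(G)\le g(G)$.
\end{lemma}
\begin{proof}
Take a smallest grammar. Every label of $G$ occurs in some rule, so $\sigma\le g(G)$. Fix $T$. Start from the rule of the last nonterminal, and process the other nonterminals from last to first. To process $A$, form as many groups of $T$ nodes labeled $A$ as possible, leave these nodes unexpanded, and expand the fewer than $T$ remaining ones. No later step creates a node labeled $A$.

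Each rule is used at most $T$ times, so the final graph has at most $T\cdot g(G)$ edges. Let $F$ be the corresponding edges of $G$. Then $G-F$ is a disjoint union of single vertices and of one copy of $\val(A)$ for each unexpanded node labeled $A$. These copies come in groups of $T$, and so do their connected components.
\end{proof}

\subsection{Comparison to the Smallest Grammar}
We now prove Theorem~\ref{thm:main}. Write $\delta=\delta(G)$. The key lemma says that all of $G$ folds cheaply into a random sample.

\begin{lemma}\label{lem:sample}
Let $p=2^{-j}$ for an integer $j\ge0$. Draw $\TT$ as in Step 1, and then draw a $p$-sample $S$. The expected minimum cost of a fold from $V$ to $S$ is $O(\alpha\delta/p)$.
\end{lemma}
\begin{proof}
We construct a fold $\varphi$ in stages $k=1,2,\ldots$. Let $p_k=p/2^k$ and $T_k=4^k/p$. Before drawing $\TT$, fix for every $k$ a $T_k$-tiling $F_k$ with $|F_k|\le T_k\delta$. In stage $k$, tiles and copies refer to $F_k$.

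\paragraph{Anchors and marks.} Delete from $\TT$ the links hit by $F_k$. The \emph{$k$-anchor} of a vertex $v$ is the anchor of the remaining subtree that contains $v$. Its cluster contains $v$. The paths of the remaining links avoid $F_k$, so $v$ and its $k$-anchor lie in the same tile. In particular, the $T_k$ copies of a vertex have distinct $k$-anchors.

For every vertex $c$ and stage $k$, draw an independent uniform value $\xi_k(c)\in[0,1]$. Call $c$ \emph{marked} in stage $k$ if $\xi_k(c)\le p_k$. Each vertex, independently of the others, is marked in some stage with probability at most $\sum_k p_k=p$. We can therefore couple the marks with the sample so that the cluster of every marked vertex is contained in $S$.

\paragraph{The fold.} A vertex $u$ \emph{succeeds} in stage $k$ in either of two cases.
\begin{itemize}
\item The tile of $u$ is a single vertex. The \emph{target} of $u$ is then the vertex of $Z$ with the same label.
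\item Some copy of $u$ has a $k$-anchor that is marked in stage $k$. The \emph{target} of $u$ is then the copy whose $k$-anchor has the smallest value $\xi_k$, as in min-wise hashing~\cite{Broder}.
\end{itemize}
Let $\varphi(u)$ be the target of $u$ in the first stage in which it succeeds. Such a stage exists, because all tiles are single vertices once $T_k>n$. Targets lie in $S$ and have the right labels, so $\varphi$ is a fold.

Condition on $\TT$. A vertex fails in stage $k$ with probability at most $(1-p_k)^{T_k}\le\exp(-2^k)$. The stages are independent, so it fails in all stages before $k$ with probability at most $\exp(2-2^k)$.

\paragraph{Safe edges.} An edge $e=uu'$ outside $F_k$ lies in a batched tile. Consider the $k$-anchors of the ends of all its copies. We call $e$ \emph{safe} in stage $k$ if the anchor with the smallest value $\xi_k$ belongs to a copy of $e$ that is not split by $F_k$. All other edges, including those in $F_k$, are \emph{unsafe} in stage $k$.

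Suppose that $e$ is safe, and let $vv'$ be the copy in question. Since it is not split, $v$ and $v'$ have the same $k$-anchor $c$. This anchor has the smallest value among the anchors of the copies of $u$, and also among those of the copies of $u'$. If $c$ is unmarked in stage $k$, both $u$ and $u'$ fail. Otherwise both succeed, with targets $v$ and $v'$. The route of $vv'$ avoids $F_k$ and so stays inside the tile of $v$. The isomorphism between the two tiles turns it into a walk from $u$ to $u'$ with the same port numbers. Thus these targets satisfy both conditions for keeping $e$.

It follows that $\varphi$ keeps $e$ if $e$ is safe in all stages up to and including the first one in which $u$ succeeds. By the independence of the stages,
\begin{equation}\label{eq:broken}
\Pr[e\text{ is broken}\mid\TT]\;\le\;\sum_{k\ge1}\exp(2-2^k)\cdot\Pr[e\text{ is unsafe in stage }k\mid\TT].
\end{equation}

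\paragraph{Counting unsafe edges.} Consider the $T_k$ copies of an edge, and suppose that $s$ of them are split. Their ends have at least $T_k$ distinct $k$-anchors, of which at most $2s$ belong to split copies. So each copy is unsafe with probability at most $2s/T_k$, and the expected number of unsafe copies is at most $2s$. The edges of $F_k$ are themselves split. Hence, given $\TT$, the expected number of unsafe edges in stage $k$ is at most twice the number of edges split by $F_k$.

We sum~\eqref{eq:broken} over all edges and take the expectation over $\TT$ using Corollary~\ref{cor:split}. The expected cost of $\varphi$ is at most
\[
\sum_{k\ge1}\exp(2-2^k)\cdot 2(\alpha+1)\cdot\frac{4^k\delta}{p}\;=\;O(\alpha\delta/p).\qedhere
\]
\end{proof}

The bound in Lemma~\ref{lem:sample} grows as the sample gets sparser. However, the algorithm folds only the previous sample, which is almost equally sparse.

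\begin{lemma}\label{lem:level}
For $0\le j<h$, the expected size of $B_j$ is $O(\delta\log^3 n)$.
\end{lemma}
\begin{proof}
At most $\sigma$ edges have both ends in $Z$. Given $\TT$, any other edge lies in $G[S_j]$ with probability at most $2^{-j}L$.

For $j=h-1$ we have $2^{-j}\le1/n$, so $G[S_j]$ has at most $\sigma+L$ edges in expectation. For $j<h-1$, let $\varphi$ be a cheapest fold from $V$ to $S_{j+1}$. Given $\TT$, it is independent of $S_j$. By Lemma~\ref{lem:sample}, the restriction of $\varphi$ to $S_j$ has expected cost at most
\[
\sigma+2^{-j}L\cdot O(\alpha\delta\,2^{j+1})=O(\delta\log^2 n).
\]
Lemma~\ref{lem:find} loses another factor $O(\log n)$.
\end{proof}

By Lemma~\ref{lem:level}, the expected value of $z$ is $O(\delta\log^4 n)$. By Lemma~\ref{lem:assemble}, the algorithm always outputs a grammar for $G$ of height $O(\log^2 n)$, and its expected size is $O(\delta\log^6 n)$. We run the algorithm $O(\log n)$ times and keep the smallest grammar. By Markov's inequality, its size is at most twice the expectation with high probability. Together with Lemma~\ref{lem:tiling}, this proves Theorem~\ref{thm:main} and the following characterization.

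\begin{corollary}\label{cor:delta}
For every ordered graph $G$ we have $\delta(G)\le g(G)=O(\delta(G)\log^6 n)$.
\end{corollary}

\subsection{Unordered Graphs}
We now prove Theorem~\ref{thm:hard}. In the \emph{nearest codeword problem} we are given $N_0$ linear equations over $\mathbb F_2$, and we ask for the least number $k$ of equations that an assignment violates. It is NP-hard to approximate $k$ within a factor $N_0^{1/200}$~\cite[Chapter~7, Corollary~15]{OpenAI}; see also~\cite{Gao}. Our reduction uses the gadgets of Cai, F\"urer, and Immerman~\cite{CFI}, which O'Donnell et al.~\cite{OWWZ} used to study approximate graph isomorphism.

\paragraph{The system.} We set aside equations without variables and detect the case $k=0$ by Gaussian elimination, so assume $k\ge1$. Two standard transformations leave $k$ unchanged. First, we replace each long equation by a chain of equations with at most three variables each, using fresh variables for the partial sums. Second, we replace each variable by one copy per occurrence, and we add equations that equate the copies along a bounded-degree multigraph of edge expansion at least $1$~\cite{PY}. Giving all copies their majority value then never increases the number of violations. We obtain a system $Ax=b$ of $N=N_0^{O(1)}$ equations, in which every equation has between one and three variables and every variable occurs $O(1)$ times.

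For $s\in\mathbb F_2^t$, let $\Phi_s$ consist of $t$ copies of this system on disjoint variables, where the $i$th copy has right-hand side $s_ib$. The systems $\Phi_s$ have the same variables and the same left-hand sides. If $s\neq0$, every assignment violates at least $k$ equations of $\Phi_s$.

\paragraph{The graph.} We turn $\Phi_s$ into a graph $H_s$ as follows.
\begin{itemize}
\item A variable $x$ gets two vertices $x_0$ and $x_1$, both labeled $x$.
\item An equation $q$ gets one vertex labeled $q$ for each assignment $a$ to its variables that satisfies it. This vertex is adjacent to $x_{a(x)}$ for each variable $x$ of $q$.
\item Every variable and every equation gets a \emph{hub}. This is a vertex with a label of its own, adjacent to all vertices of that variable or equation. The hubs are connected by a fixed expander of bounded degree.
\end{itemize}
The labels do not depend on $s$. All graphs $H_s$ have bounded degree and the same number $M=\Theta(tN)$ of vertices. Choose the least $t\ge1$ with $2^t\ge M$, so that $t=O(\log N)$. Let $G$ be the disjoint union of all $H_s$, together with a path of \emph{connecting edges} through their first hubs. These are the only edges whose ends have equal labels. The size of $G$ is polynomial in $N$.

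\begin{lemma}\label{lem:gap}
We have $g(G)=O(2^t\,tk)$ and $g(G)=\Omega(2^t k)$.
\end{lemma}
\begin{proof}
For the upper bound, let $y$ violate exactly $k$ equations of $Ax=b$, and call the $tk$ copies of these equations \emph{special}. In $H_s$, exchange the names of $x_0$ and $x_1$ whenever $x$ lies in a copy with $s_i=1$ and $y(x)=1$. This turns $H_s$ into the graph of a system that differs from $\Phi_0$ only in the right-hand sides of special equations. Remove the vertices of the special equations, the vertices of their variables, and the first hub. The rest is the same for every $s$ and has $O(tk)$ dangling ports. We describe it by one rule of size $O(M)$. One more rule, of size $O(2^t\,tk)$, lists $2^t$ occurrences of it and all removed vertices.

For the lower bound, Lemma~\ref{lem:tiling} gives a numbering of the ports and a $2$-tiling $F$ with $|F|\le2g(G)$. Fix $s$, and let $c$ be the number of edges of $F$ inside $H_s$. It suffices to show that $c=\Omega(k)$. The hubs form an expander and every other vertex is adjacent to its hub, so some component $K$ of $H_s-F$ contains all but $O(c)$ vertices of $H_s$. If $|K|\le M/2$, then $c=\Omega(M)=\Omega(k)$. So assume $|K|>M/2$.

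Then $K$ lies in a batched tile. Let $\psi$ be the isomorphism onto the other tile of its batch. Since $\psi$ preserves labels, $\psi(K)$ contains no connecting edge, so it lies in a single graph $H_{s'}$. Since $\psi(K)$ is disjoint from $K$, we have $s'\ne s$.

For each variable $x$ with both of its vertices in $K$, define $y(x)$ by $\psi(x_i)=x_{i+y(x)}$. Set the other variables arbitrarily. Call an equation \emph{intact} if $K$ contains its vertices, the vertices of its variables, and the edges between them. All but $O(c)$ equations are intact. Let $q$ be intact, and let $a$ satisfy $q$ in $\Phi_s$. The vertex for $a$ is mapped to a vertex of $H_{s'}$ that is labeled $q$ and is adjacent to $x_{a(x)+y(x)}$ for each variable $x$ of $q$. Hence $a+y$ satisfies $q$ in $\Phi_{s'}$, and so $y$ satisfies $q$ in $\Phi_{s+s'}$. Thus $y$ violates only $O(c)$ equations of $\Phi_{s+s'}$. As $s+s'\neq0$, we get $k=O(c)$.
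\end{proof}

By Lemma~\ref{lem:gap}, an $n^\varepsilon$-approximation of $g(G)$ determines $k$ within a factor $O(n^\varepsilon\log N)$. Since $n=N_0^{O(1)}$, this factor is $o(N_0^{1/200})$ for a small enough constant $\varepsilon>0$. This proves Theorem~\ref{thm:hard}.

\section{Supporting Navigational Queries}
It remains to prove Theorem~\ref{thm:nav}. We number the vertices so that moving along a port is a piecewise translation, with $O(|\GG|)$ pieces over all ports. Queries then never have to walk through the grammar. We may assume that every nonterminal is used.

\subsection{The Data Structure}
For a label or nonterminal $X$, let $\occ(X)\le n$ be the number of its occurrences in the full derivation of $G$. We number the occurrences of each symbol, proceeding from the last nonterminal down to the labels. The last nonterminal occurs once. For another symbol $X$, let $x_1,\ldots,x_m$ be the nodes labeled $X$ in the grammar, where $x_i$ lies in the rule of $A_i$. Set $\off(x_i)=\sum_{l<i}\occ(A_l)$. The copy of $x_i$ created by expanding occurrence number $t$ of $A_i$ gets the number $\off(x_i)+t$. We write $(a,t)$ for the vertex of $G$ that is occurrence number $t$ of the label $a$.

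\begin{lemma}\label{lem:shift}
For every symbol $X$ and port $q$ of $X$ there are a label $a$, a port $i$, and an integer $s$ such that, for all $1\le t\le\occ(X)$, port $q$ of occurrence $t$ of $X$ becomes port $i$ of the vertex $(a,s+t)$.
\end{lemma}
\begin{proof}
If $X$ is a label, take $a=X$, $i=q$, and $s=0$. Otherwise $q$ corresponds to a port of a node $x$ in the rule of $X$. Apply induction to the label of $x$ and that port, and add $\off(x)$ to $s$.
\end{proof}

By Lemma~\ref{lem:shift}, an edge in the rule of $A$ produces exactly the edges of $G$ that join port $i$ of $(a,s+t)$ and port $i'$ of $(a',s'+t)$ for $1\le t\le\occ(A)$, where $a,i,s,a',i',s'$ do not depend on $t$. We store one \emph{record} for each of the two directions of every such edge. For fixed $a$ and $i$, the ranges $[s+1,s+\occ(A)]$ of the records partition $[1,\occ(a)]$. There are $O(|\GG|)$ records and $O(|\GG|)$ pairs $(a,i)$.

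\subsection{Implementation of the Queries}

\paragraph{Arbitrary degree.} The identifier of a vertex is the pair $(a,t)$, so $\Access$ is immediate. For each pair $(a,i)$ we keep the left ends of its ranges in a linear-space predecessor structure~\cite{Willard}. A $\Neighbor$ query finds its record in $O(\log\log n)$ time and applies the translation stored there.

\paragraph{Bounded degree.} Let $\Delta$ be the maximum degree. We adapt the balancing of intervals used by Nishimoto and Tabei~\cite{NT} for the run-length Burrows--Wheeler transform. Arrange the vertices on a line in lexicographic order of $(a,t)$. The ends of the ranges divide the line into $r=O(|\GG|)$ intervals, and each port $i$ acts on each interval $I$ as a translation. A \emph{breakpoint} is a gap between consecutive intervals. The \emph{weight} $w(I,i)$ is the number of breakpoints strictly inside the image of $I$ under port $i$. Every vertex, and hence every gap, lies in at most $\Delta$ such images.

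As long as some pair has $w(I,i)>4\Delta$, split $I$ at the preimage of the $(2\Delta+1)$st breakpoint in its image. Consider the potential $\sum_{I,i}\max\{0,w(I,i)-2\Delta\}$, which is initially at most $\Delta r$. With the old breakpoints, a split lowers the contribution of $(I,i)$ by $2\Delta+1$ and does not raise that of the other ports of $I$. The new breakpoint adds at most $\Delta$. Hence there are at most $r$ splits.

For each remaining pair $(I,i)$ we store its record and a pointer to the interval in which its image begins. The identifier of a vertex now also contains a pointer to its interval. To answer $\Neighbor$, we apply the translation and scan at most $4\Delta+1$ intervals to find the one containing the result. For constant $\Delta$, this takes constant time and $O(|\GG|)$ space.

\section{Conclusion and Open Problems}
Grammar compression with a polylogarithmic guarantee and fast navigation extends from strings and ordered trees to all connected ordered graphs. For unordered graphs, even some polynomial approximation factor is NP-hard to achieve. Several questions remain.
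\begin{itemize}
\item What is the best approximation ratio? We have no reason to think that the exponent $6$ is tight, and on strings and trees the specialized algorithms~\cite{CLL,Rytter,JL} have better guarantees than ours.
\item Our running time is polynomial but far from linear, since Lemma~\ref{lem:find} considers every possible target for every vertex. Is a polylogarithmic ratio possible in near-linear time?
\item The proof of Theorem~\ref{thm:hard} uses expanders. Is there a polylogarithmic approximation for unordered graphs of bounded degree that are planar or have bounded treewidth?
\end{itemize}

\end{document}
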